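\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ds}{\,d\sigma_{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Second order concentration via Urysohn's inequality]
{SECOND ORDER CONCENTRATION ON THE SPHERE\\ VIA URYSOHN'S INEQUALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second order concentration inequalities of Bobkov, Chistyakov and
G\"otze are derived, with slightly better constants, from Taylor's formula
and Urysohn's inequality between volume and mean width.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

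Consider the unit sphere $S^{n-1}$ in $\R^n$, $n\geq 2$, with its geodesic
distance $\rho$ and its uniform probability measure $\sigma_{n-1}$.
The spherical harmonics of degree $d=0,1,2,\dots$ span $L^2(\sigma_{n-1})$
and are eigenfunctions of $-\Delta_S$ with eigenvalues $d(n+d-2)$,
cf.\ \cite{SW}. The values $d=1$ and $d=2$ give two classical Poincar\'e
inequalities. If $f$ is $C^1$-smooth and has mean zero, then
\begin{equation}\label{P1}
(n-1)\int f^2\ds \leq \int |\nabla_S f|^2\ds,
\end{equation}
where $\nabla_S$ is the spherical gradient. If $f$ is moreover orthogonal in
$L^2(\sigma_{n-1})$ to all affine functions, then
\begin{equation}\label{P2}
2n\int f^2\ds \leq \int |\nabla_S f|^2\ds.
\end{equation}
Thus a bounded gradient confines the fluctuations of $f$ to the scale
$1/\sqrt n$.

Bobkov, Chistyakov and G\"otze \cite{BCG} showed that bounds on the Hessian
lead to exponential tails on the smaller scale $1/n$. This note gives a short
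geometric proof of their theorem. As in their paper, $f_S''(x)$ is the
Riemannian Hessian on the tangent space $x^\perp$, extended to $\R^n$ by
$f_S''(x)x=0$. Its operator and Hilbert-Schmidt norms are written
$\|\cdot\|$ and $\|\cdot\|_{\HS}$.

\begin{theorem}\label{T1}
Let $f\in C^2(S^{n-1})$ be orthogonal to all affine functions. Suppose that
$\|f_S''\|\leq 1$ everywhere and that $\int\|f_S''\|_{\HS}^2\ds\leq b^2$,
where $b\geq 0$. Then
$$
\int\exp\Big\{\frac{n}{2(1+b^2)}\,|f|\Big\}\ds\leq 2.
$$
\end{theorem}

The same argument covers the two companion results of \cite{BCG}, which
involve the Euclidean Hessian $f''$. For these, $f$ is $C^2$-smooth in an open
set containing the sphere, and for some $a\in\R$ and $b\geq 0$,
\begin{equation}\label{E}
\|f''-aI_n\|\leq 1 \ \ \text{on } S^{n-1},\qquad
\int\|f''-aI_n\|_{\HS}^2\ds\leq b^2,
\end{equation}
where $I_n$ is the identity matrix.

\begin{theorem}\label{T2}
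If $f$ satisfies \eqref{E} and is orthogonal to all affine functions, then
$$
\int\exp\Big\{\frac{n}{2(1+4b^2)}\,|f|\Big\}\ds\leq 2.
$$
\end{theorem}

A small linear component may also be allowed.

\begin{theorem}\label{T3}
If $f$ satisfies \eqref{E}, has mean zero, and
$$
\iint\ip{x}{y}\,f(x)f(y)\ds(x)\ds(y)\leq\frac{b_0}{n^3}
$$
for some $b_0\geq 0$, then
$$
\int\exp\Big\{\frac{n}{4(1+b_0^2+4b^2)}\,|f|\Big\}\ds\leq 2.
$$
\end{theorem}

These are Theorems 1.1-1.3 of \cite{BCG}, under the same hypotheses, with the
factor $n-1$ in each exponent improved to $n$.

The original proof starts from the logarithmic Sobolev inequality of Mueller
and Weissler \cite{MW}. It applies an exponential bound of Bobkov and G\"otze
\cite{BG} to $f$, and another one, due to Aida, Masuda and Shigekawa
\cite{AMS}, to $|\nabla_S f|$. The $L^2$-norm of the gradient is then estimated
through an integrated Bochner formula. The extensions in \cite{BGS},
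\cite{SS} and \cite{GS} likewise rest on logarithmic Sobolev inequalities,
while Bobkov and Duggal \cite{BD} obtain second order bounds from
covariance representations on the sphere.

None of these tools is needed here. We take a multiple $u$ of $|f|$ and regard
$1+u$ as the radial function of a body in $\R^n$. Relative to the unit ball,
this body has volume $\int(1+u)^n\ds$, which dominates the exponential moment
in question. Taylor's formula bounds its support function by a combination of
$1$, $|f|$ and $|\nabla_S f|^2$. Since the volume of a body is controlled by the
mean of its support function (Urysohn's inequality), only the means of
$|f|$ and $|\nabla_S f|^2$ remain to be estimated, and \eqref{P2} does this.
In particular, no exponential or higher moment of the gradient enters.

Several ingredients have a history. Concentration on the sphere was deduced
from Euclidean volume inequalities by Gromov and Milman \cite{GM} and by
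Arias-de-Reyna, Ball and Villa \cite{ABV}. Lemma~\ref{L} below is an elementary
substitute for the infimum-convolution inequalities of Maurey \cite{M},
Bobkov and G\"otze \cite{BG}, and Bobkov, Gentil and Ledoux \cite{BGL}.
Estimating such convolutions by Taylor's formula and Young's inequality is a
device used by Gozlan, Roberto and Samson \cite[Lemma 2.2]{GRS}.
The relation between radial and support functions was viewed as a transport
duality on the sphere by Oliker \cite{O} and Kolesnikov \cite{K}.
Closest to the proof of Lemma~\ref{L} is an argument of Fradelizi, Gozlan,
Sadovsky and Zugmeyer \cite{FGSZ}, who write the Blaschke-Santal\'o inequality
in polar coordinates to get a transport-entropy inequality for symmetric
measures. Finally, our two gradient estimates modify arguments from Remark 5.3
and Proposition 6.1 of \cite{BCG}.

Section 2 contains the exponential bound common to all three theorems, and
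Section 3 completes the proof of Theorem~\ref{T1}. The Euclidean versions are
treated in Sections 4-5. A short classical proof of Urysohn's inequality is
included in the Appendix.

\section{{\bf Exponential Bounds from Urysohn's Inequality}}

The support function of a non-empty compact convex set $K\subset\R^n$ is
$h_K(y)=\max_{z\in K}\ip{z}{y}$. With $B$ denoting the Euclidean unit ball,
Urysohn's inequality (\cite{U}, cf.\ also \cite{S}) states that
\begin{equation}\label{Ury}
\frac{\vol(K)}{\vol(B)}\leq\Big(\int h_K\ds\Big)^n.
\end{equation}

\begin{lemma}\label{L}
Let $u,g\geq 0$ be continuous functions on $S^{n-1}$ such that
\begin{equation}\label{ug}
u(x)\leq g(y)+\frac12\,\rho(x,y)^2\qquad(x,y\in S^{n-1}).
\end{equation}
If $n\int g\ds\leq\log 2$, then $\int e^{nu/2}\ds\leq 2$.
\end{lemma}

\begin{proof}[{\bf Proof}]
First we check that, for all $x,y\in S^{n-1}$,
\begin{equation}\label{supp}
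(1+u(x))\,\ip{x}{y}\leq 1+g(y).
\end{equation}
Put $r=\rho(x,y)$, so that $\ip{x}{y}=\cos r$. For $r\geq\pi/2$ there is nothing
to prove. For $r<\pi/2$, by \eqref{ug}, the left-hand side is at most
$(1+r^2/2)\cos r+g(y)$. Here $(1+r^2/2)\cos r\leq 1$, because on $[0,\pi/2]$ the
derivative of this function does not exceed $r\cos r-\sin r\leq 0$.

Let $K$ be the convex hull of the compact set
$\{tx: x\in S^{n-1},\ 0\leq t\leq 1+u(x)\}$. By \eqref{supp}, $h_K\leq 1+g$ on
the sphere. Polar coordinates and \eqref{Ury} give
\begin{equation}\label{power}
\int(1+u)^n\ds\leq\frac{\vol(K)}{\vol(B)}
\leq\Big(1+\int g\ds\Big)^n\leq\Big(1+\frac{\log 2}{n}\Big)^n\leq 2.
\end{equation}

Finally, averaging \eqref{ug} over $y$ in the hemisphere centered at $x$, and
using $n\geq 2$, we find
$$
u(x)\leq 2\int g\ds+\frac{\pi^2}{8}\leq\log 2+\frac{\pi^2}{8}<2.
$$
The inequality $e^{s/2}\leq 1+s$ holds at $s=0$ and $s=2$, hence on $[0,2]$ by
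convexity. So $e^{nu/2}\leq(1+u)^n$, and \eqref{power} applies.
\end{proof}

Condition \eqref{ug} is easily met by a function with a Taylor-type bound.

\begin{proposition}\label{main}
Let $f$ and $G\geq 0$ be continuous functions on $S^{n-1}$ such that
\begin{equation}\label{Taylor}
|f(x)-f(y)|\leq G(y)\,\rho(x,y)+\frac12\,\rho(x,y)^2\qquad(x,y\in S^{n-1}).
\end{equation}
If, for some $\beta\geq 0$,
\begin{equation}\label{L2}
\int G^2\ds\leq\frac{\beta^2}{n},\qquad \int f^2\ds\leq\frac{\beta^2}{2n^2},
\end{equation}
then
$$
\int\exp\Big\{\frac{n}{2(1+\beta^2)}\,|f|\Big\}\ds\leq 2.
$$
\end{proposition}

\begin{proof}[{\bf Proof}]
If $\beta=0$, then $f=0$, so let $\beta>0$. Since
$G\rho\leq G^2/(2\beta^2)+\beta^2\rho^2/2$, it follows from \eqref{Taylor} that
\eqref{ug} holds for
$$
u=\frac{|f|}{1+\beta^2},\qquad
g=\frac{1}{1+\beta^2}\,\Big(|f|+\frac{G^2}{2\beta^2}\Big).
$$
By \eqref{L2} and the Cauchy-Schwarz inequality,
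$$
n\int g\ds\leq\frac{1+\sqrt2\,\beta}{2(1+\beta^2)}
\leq\frac{1+\sqrt3}{4}<0.69<\log 2.
$$
The second step is the arithmetic-geometric mean inequality in the form
$\sqrt2\,\beta\leq\frac{\sqrt3-1}{2}+\frac{\sqrt3+1}{2}\,\beta^2$.
Now apply Lemma~\ref{L}.
\end{proof}

\section{{\bf Rotations and the Spherical Gradient}}

To verify \eqref{L2}, we need the following estimate, which is inequality (5.5)
of \cite{BCG}. Remark 5.3 there obtains the constant $n-2$ instead of $n+2$ by
applying \eqref{P1} to the coordinates of $\nabla_S f$. We use the derivatives
of $f$ along rotations. They remain orthogonal to affine functions, so that
\eqref{P2} is available.

\begin{proposition}\label{grad}
If $f\in C^2(S^{n-1})$ is orthogonal to all affine functions, then
$$
(n+2)\int|\nabla_S f|^2\ds\leq\int\|f_S''\|_{\HS}^2\ds.
$$
\end{proposition}

\begin{proof}[{\bf Proof}]
For $p,q\in\R^n$, let $p\wedge q$ be the vector with coordinates
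$p_iq_j-p_jq_i$, $i<j$. Recall that
\begin{equation}\label{wedge}
\ip{p\wedge q}{p'\wedge q'}=\ip{p}{p'}\ip{q}{q'}-\ip{p}{q'}\ip{q}{p'}.
\end{equation}
Put $w=\nabla_S f$ and $F(x)=x\wedge w(x)$. As $w(x)\perp x$, we have $|F|=|w|$.

The coordinate $F_{ij}(x)$ is the derivative at $t=0$ of $f(R_tx)$, where $R_t$
is the rotation through the angle $t$ in the $(i,j)$-plane. Rotations preserve
$\sigma_{n-1}$ and the class of affine functions. Hence every $f\circ R_t$, and
therefore also the $C^1$-function $F_{ij}$, is orthogonal to this class.
Summing \eqref{P2} over the coordinates gives
\begin{equation}\label{sum}
2n\int|w|^2\ds\leq\int\sum_{i<j}|\nabla_S F_{ij}|^2\ds.
\end{equation}

Fix $x$ and a unit vector $e\perp x$. The tangential part of the derivative
$\partial_e w$ is $f_S''e$, by the definition of the Hessian. Its normal part
does not contribute to $x\wedge\partial_e w$, so
$$
\partial_e F=e\wedge w+x\wedge f_S''e.
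$$
Since $x$ is orthogonal to $e$, $w$ and $f_S''e$, the identity \eqref{wedge} yields
$$
|\partial_e F|^2=|w|^2-\ip{w}{e}^2+|f_S''e|^2.
$$
Letting $e$ run over an orthonormal basis of $x^\perp$ and adding, we get
$$
\sum_{i<j}|\nabla_S F_{ij}|^2=(n-2)\,|w|^2+\|f_S''\|_{\HS}^2.
$$
Substitution in \eqref{sum} proves the claim.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
Let $\gamma$ be a shortest arc of a great circle from $y$ to $x$, with unit speed.
Then
$$
|(f\circ\gamma)'(0)|\leq|\nabla_S f(y)|,\qquad
|(f\circ\gamma)''|=|\ip{f_S''(\gamma)\gamma'}{\gamma'}|\leq 1.
$$
By Taylor's formula, \eqref{Taylor} holds with $G=|\nabla_S f|$.
Proposition~\ref{grad} gives $\int G^2\ds\leq b^2/n$, and then \eqref{P2} gives
$\int f^2\ds\leq b^2/(2n^2)$. The theorem is thus Proposition~\ref{main} with
$\beta=b$.
\end{proof}

\section{{\bf A Bound for the Euclidean Gradient}}

In the Euclidean setting we shall take $G=|\nabla f|$. The counterpart of
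Proposition~\ref{grad} reads as follows. It appears in \cite{BCG} with the
constant $5/(n-1)$.

\begin{proposition}\label{egrad}
Let $f$ be $C^2$-smooth in an open set containing $S^{n-1}$ and orthogonal to all
linear functions. Then
$$
\int|\nabla f|^2\ds\leq\frac{n}{(n-1)^2}\int\|f''\|_{\HS}^2\ds.
$$
\end{proposition}

\begin{proof}[{\bf Proof}]
Put $m=\int\nabla f\ds$ and $l(x)=\ip{m}{x}$. Since $\Delta_S l=-(n-1)\,l$,
$$
\int\ip{\nabla_S f}{m}\ds=\int\ip{\nabla_S f}{\nabla_S l}\ds
=(n-1)\int f\,l\ds=0.
$$
Writing $\nabla f(x)=\nabla_S f(x)+\ip{\nabla f(x)}{x}\,x$, we therefore obtain
$$
|m|^2=\int\ip{\nabla f(x)}{x}\ip{m}{x}\ds(x)
\leq\frac{|m|}{\sqrt n}\,\Big(\int|\nabla f|^2\ds\Big)^{1/2}.
$$
Hence $|m|^2\leq\frac1n\int|\nabla f|^2\ds$. Applying \eqref{P1} to the functions
$\partial_i f-m_i$ and summing over $i$, we conclude that
$$
\frac{n-1}{n}\int|\nabla f|^2\ds\leq\int|\nabla f|^2\ds-|m|^2
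\leq\frac{1}{n-1}\int\|f''\|_{\HS}^2\ds,
$$
as required.
\end{proof}

\section{{\bf Proof of Theorems \ref{T2}-\ref{T3}}}

Subtracting $\frac a2\,(|x|^2-1)$ from $f$ does not alter it on the sphere, so
we may take $a=0$ in \eqref{E}. Let $\gamma$ be a shortest unit speed arc on the
sphere from $y$ to $x$. The derivative of $\nabla f(\gamma(s))$ is
$f''(\gamma(s))\gamma'(s)$, which has length at most $1$. Hence
$$
|(f\circ\gamma)'(s)|\leq|\nabla f(\gamma(s))|\leq|\nabla f(y)|+s,
$$
and integration gives \eqref{Taylor} with $G=|\nabla f|$. In both theorems, only
\eqref{L2} is left to check.

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
For $n\geq 2$ we have $n/(n-1)^2\leq 4/n$. By Proposition~\ref{egrad}, and then by
\eqref{P2} together with $|\nabla_S f|\leq|\nabla f|$,
\begin{equation}\label{EL2}
\int|\nabla f|^2\ds\leq\frac{4b^2}{n},\qquad\int f^2\ds\leq\frac{2b^2}{n^2}.
\end{equation}
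Thus Proposition~\ref{main} applies with $\beta=2b$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
Put $v=n\int xf(x)\ds(x)$. The hypothesis on the double integral says that
$|v|^2\leq b_0/n$. The function $f_0(x)=f(x)-\ip{v}{x}$ is orthogonal to all
affine functions and has the same Euclidean Hessian as $f$, so it satisfies
\eqref{EL2}. Consequently,
\begin{align*}
\int|\nabla f|^2\ds&\leq 2\int|\nabla f_0|^2\ds+2\,|v|^2\leq\frac{8b^2+2b_0}{n},\\
\int f^2\ds&=\int f_0^2\ds+\frac{|v|^2}{n}\leq\frac{2b^2+b_0}{n^2}.
\end{align*}
Proposition~\ref{main} now applies with $\beta^2=8b^2+2b_0$. This suffices,
because $2b_0\leq 1+b_0^2$ implies $1+\beta^2\leq 2\,(1+b_0^2+4b^2)$.
\end{proof}

\section{{\bf Appendix. Proof of Urysohn's Inequality}}

We recall the classical symmetrization argument for \eqref{Ury}. Choose $R$ with
$K\subset RB$. Let $\mathcal F$ be the family of all non-empty compact convex sets
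$L\subset RB$ such that
$$
\int h_L\ds=\int h_K\ds,\qquad\vol(L)\geq\vol(K).
$$
The non-empty compact convex subsets of $RB$ form a compact space in the
Hausdorff metric $\max_{S^{n-1}}|h_L-h_{M}|$, and the volume is continuous on
this space (\cite[Section 1.8]{S}). Hence some $L\in\mathcal F$ minimizes
$\int h_L^2\ds$.

Let $\tau$ be the reflection in a hyperplane through the origin. The set
$M=\frac12\,(L+\tau L)$ lies in $RB$ and has support function
$\frac12\,(h_L+h_L\circ\tau)$, whose mean equals that of $h_L$. If a line
perpendicular to the hyperplane meets $L$ in a segment $J$, then its
intersection with $M$ contains the segment $\frac12\,(J+\tau J)$, which is as
long as $J$. By Fubini's theorem, $\vol(M)\geq\vol(L)$, so $M\in\mathcal F$.
On the other hand,
$$
\int h_M^2\ds=\int h_L^2\ds-\frac14\int(h_L-h_L\circ\tau)^2\ds,
$$
and minimality forces $h_L=h_L\circ\tau$. Any two points of the sphere are
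exchanged by some such reflection, so $h_L$ is constant on $S^{n-1}$. Thus $L$ is
the ball of radius $\int h_K\ds$, and the inequality $\vol(K)\leq\vol(L)$ is
\eqref{Ury}. \qed

\end{document}
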